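\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}^{d}}
\newcommand{\wh}{\widehat}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\va}{\varepsilon}
\newcommand{\spr}{\operatorname{sp}}

\begin{document}
\title[]{BERNSTEIN TYPE OPERATORS PRESERVING POSITIVE DEFINITENESS ON SPHERES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the approximation of positive definite functions on the sphere $\sph$ from their values at $n+1$ equally spaced points of $[-1,1]$. For every $d\ge2$, we construct a positive polynomial operator which uses the same data as the Bernstein operator, interpolates at both end points, converges for every continuous function, and preserves positive definiteness on $\sph$. This solves a problem posed by M. Otten, N. Nguyen and T. W. Watts. For $d\ge3$, the mean square angular displacement of our operator has the optimal order $1/n$, as for the Bernstein operator. For $d=2$, this is impossible, and we prove that the optimal order is $n^{-5/6}/\log n$. We also show that the Bernstein operator itself fails to preserve positive definiteness in every dimension $d\ge2$.
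\end{abstract}
\maketitle

\section{Introduction}

Let $\sph$ be the unit sphere of $\mathbb R^{d+1}$, $d\ge2$. A continuous real function $f$ on $[-1,1]$ is called positive definite on $\sph$ if the matrix
$$\bigl\{f(x_i\cdot x_j)\bigr\}_{i,j=1}^k$$
is positive semi-definite for all $k$ and all $x_1,\dots,x_k\in\sph$. We denote the cone of these functions by $\Psi_d$. They are the isotropic covariance functions of spatial statistics and the zonal kernels of approximation theory (see \cite{Gn}, \cite{DX}). By Schoenberg's theorem \cite{Sc}, $f\in\Psi_d$ if and only if
$$f(t)=\sum_{k=0}^\infty a_kR_k(t),\qquad a_k\ge0,\qquad \sum_{k=0}^\infty a_k<\infty,$$
where $R_k=C_k^\lambda/C_k^\lambda(1)$ is the normalized Gegenbauer polynomial and $\lambda=\frac{d-1}2$.

An approximation to a covariance function should again be a covariance function. This is easy to arrange if integrals of $f$ are available, since one can multiply the $a_k$ by nonnegative numbers. It is harder if only finitely many values of $f$ are used, because a harmonic of high degree may then be mistaken for a negative multiple of a harmonic of low degree. The basic method that uses finitely many values is the Bernstein operator \cite{Lo},
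$$B_nf(t)=\sum_{j=0}^nf(t_j)\binom nj u^{n-j}(1-u)^j,\qquad t_j=1-\frac{2j}n,\quad u=\frac{1+t}2.$$
Recently, Otten, Nguyen and Watts \cite{ONW} proved that the Bernstein operator, taken in the angle variable, preserves positive definiteness on the circle. They obtained a related result on the Hilbert sphere, observed that $B_4$ does not preserve $\Psi_2$, and left the finite dimensional spheres open.

\begin{prob}[{\cite[Problem 4.1]{ONW}}]\label{prob}
Let $d\ge2$. Is there a natural approximation operator of Bernstein type which maps $\Psi_d$ into itself?
\end{prob}

We shall take the words ``Bernstein type'' in a strict sense. An operator $T$ is \emph{of Bernstein type of order $n$} if
\begin{equation}\label{type}
Tf(t)=\sum_{j=0}^nf(t_j)p_j(t),\qquad p_j\ge0,\qquad\sum_{j=0}^np_j=1\quad\text{on }[-1,1],
\end{equation}
where the $t_j$ are the nodes of $B_n$, the $p_j$ are polynomials of degree at most $n$, and $Tf(\pm1)=f(\pm1)$. Writing $t_j=\cos\theta_j$, we measure the accuracy of $T$ by its \emph{spread}
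$$\spr(T)=\max_{0\le\theta\le\pi}\sum_{j=0}^np_j(\cos\theta)(\theta_j-\theta)^2.$$
Every operator \eqref{type} has $\spr(T)\ge1/n$, and $\spr(B_n)\le\pi^2/n$ (see Lemma \ref{lem:spread}). Our first main theorem shows that for $d\ge3$ positive definiteness can be preserved with no loss in this order.

\begin{thm}\label{thm:main}
Let $d\ge3$. For every $n\ge1$, there is an operator $T_n$ of Bernstein type of order $n$ such that
$$T_n\Psi_d\subset\Psi_d\qquad\text{and}\qquad\spr(T_n)\le\frac{C_d}n.$$
\end{thm}

We add a few comments on the construction.

\begin{rem}
The operator is given by formula \eqref{defT}. It is a discretized Bernstein--Durrmeyer operator with Jacobi weight \cite{De}, \cite{BX}, in which the two extreme coefficients are replaced by $f(\pm1)$, as is done for another weight in \cite{GS}. We also use a kernel of Fej\'er--Korovkin type (cf.\ \cite{NS}) and a polynomial correction of quadrature weights (cf.\ \cite{Wi}). These devices are classical. The new point is that a small transfer of mass to the end points outweighs the aliasing error in all degrees at once.
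\end{rem}

\begin{rem}
The operator $T_n$ depends on $d$. Unlike $B_n$, it reproduces linear functions only up to an error $O(1/n)$. We make no attempt to optimize the constants.
\end{rem}

\begin{cor}\label{cor}
Let $d\ge3$ and let $\omega$ be the usual modulus of continuity. Then
$$\|T_nf-f\|_\infty\le C_d\,\omega\bigl(f\circ\cos,n^{-1/2}\bigr),\qquad f\in C[-1,1],$$
$$\|T_nf-f\|_\infty\le C_d\,n^{-1}\bigl(\|f'\|_\infty+\|f''\|_\infty\bigr),\qquad f\in C^2[-1,1].$$
\end{cor}

Some modification of $B_n$ is necessary. The example of \cite{ONW} is not an accident of low degree or low dimension, as the following theorem shows.

\begin{thm}\label{thm:classical}
Let $d\ge2$. Then $B_n\Psi_d\not\subset\Psi_d$ for all sufficiently large $n$.
\end{thm}

\begin{rem}
The Bernstein operator in the angle variable, which succeeds on the circle, cannot be used in general either. For $d=3$, the function $R_{2n-2}(\cos\theta)$ equals $-1/(2n-1)$ at $\theta=j\pi/n$, $0<j<n$, and equals $1$ at $\theta=0,\pi$. The mean over $\mathbb S^3$ of its Bernstein polynomial in $\theta$ is therefore $-1/(2n-1)+O(n^{-3})$, which is negative for large $n$.
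\end{rem}

Next, we turn to the two dimensional sphere. Near the equator, the angles $\theta_j$ agree with an arithmetic progression up to a cubic error. This produces a resonance of size $n^{-\lambda-1/3}$ with the harmonics of degree close to $\pi n$. When $d=2$, the resonance is too strong to be removed with spread $O(1/n)$, and we determine its exact cost.

\begin{thm}\label{thm:two}
Let $d=2$. There are absolute constants $c,C>0$ such that the following hold for $n\ge2$.
\begin{enumerate}[\rm (i)]
\item There is an operator $T_n$ of Bernstein type of order $n$ with $T_n\Psi_2\subset\Psi_2$ and
$$\spr(T_n)\le\frac{C}{n^{5/6}\log n}.$$
It satisfies the estimates of Corollary \ref{cor} with $n^{5/6}\log n$ in place of $n$.
\item Every operator $T$ of the form \eqref{type}, with continuous $p_j$ and $T\Psi_2\subset\Psi_2$, satisfies
$$\spr(T)\ge\frac{c}{n^{5/6}\log n}.$$
\end{enumerate}
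\end{thm}

Theorems \ref{thm:main} and \ref{thm:two} answer Problem \ref{prob} in every dimension, with the best possible order of the spread.

The rest of the paper is arranged in the following way. Section 2 collects the facts on Gegenbauer expansions and kernels that we need. Theorem \ref{thm:main} is proved in Section 3 in three steps, the second of which has three cases. Section 4 contains the proofs of Corollary \ref{cor} and Theorem \ref{thm:classical}, and Section 5 treats $d=2$. Appendices A and B list some classical formulas and an estimate for Bessel functions.

\section{Preliminaries and Lemmas}

In this section, we fix the notation and describe the two smoothing kernels used in the construction. We then prove a positivity lemma for $(1-R_m)/(1-u)$ and recall the error formula for the trapezoidal rule.

The letters $c,C$ denote positive constants depending only on $d$, and $u$ always stands for $(1+t)/2$. Let
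$$d\sigma(t)=w(t)\,dt,\qquad w(t)=c_d(1-t^2)^{\lambda-\frac12},$$
be normalized to be a probability measure on $[-1,1]$. We put
$$\wh f(k)=\int fR_k\,d\sigma,\qquad h_k=\Bigl(\int R_k^2\,d\sigma\Bigr)^{-1}\asymp(1+k)^{d-1},\qquad\|f\|_A=\sum_{k=0}^\infty h_k|\wh f(k)|.$$
Thus $f=\sum h_k\wh f(k)R_k$ and $\|f\|_\infty\le\|f\|_A$ when the last sum is finite, and $\|f\|_A=f(1)$ for $f\in\Psi_d$. Since $\Psi_d$ is closed under products, $R_kR_\ell$ is a convex combination of the $R_i$. Hence
$$\|fg\|_A\le\|f\|_A\|g\|_A.$$
Note also that $t$ and $u$ belong to $\Psi_d$.

For a positive linear operator $U$ on $C[-1,1]$ with $U1=1$, we extend the definition of the spread by
$$\spr(U)=\sup_{0\le\theta\le\pi}U\bigl[(\arccos(\cdot)-\theta)^2\bigr](\cos\theta).$$
By Minkowski's inequality,
\begin{equation}\label{mink}
\spr(U_1U_2)^{1/2}\le\spr(U_1)^{1/2}+\spr(U_2)^{1/2}.
\end{equation}

\begin{lem}\label{lem:spread}
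Every operator \eqref{type} has $\spr(T)\ge1/n$. Moreover, $\spr(B_n)\le\pi^2/n$.
\end{lem}

\begin{proof}
Since $\theta_0=0$ and $\theta_1\ge2/\sqrt n$, the first claim follows by taking $\theta=\theta_1/2$. For the second, let $v=\sin^2\frac\theta2\in(0,1)$ and $v_j=j/n$. Then
$$\frac{|\theta_j-\theta|}\pi\le\sin\frac{|\theta_j-\theta|}2=\frac{|v_j-v|}{\sqrt{v_j(1-v)}+\sqrt{v(1-v_j)}}\le\frac{|v_j-v|}{\sqrt{v(1-v)}},$$
and $v_j$ has variance $v(1-v)/n$ under the binomial weights.
\end{proof}

For a polynomial $\phi$, define
$$K_\phi(t,s)=\sum_{\ell}h_\ell\wh\phi(\ell)R_\ell(t)R_\ell(s).$$
Fix $e,x\in\sph$ with $x\cdot e=t$. By the addition formula, $K_\phi(t,s)$ is the mean of $\phi(x\cdot y)$ over the points $y\in\sph$ with $y\cdot e=s$. In particular, $K_\phi\ge0$ if $\phi\ge0$.

\begin{lem}\label{lem:kernel}
Let $\phi\ge0$ be a polynomial with $\wh\phi(0)=1$. Let $\mu$ be a positive measure on $[-1,1]$ which agrees with $\sigma$ on polynomials of degree at most $1+\deg\phi$. Then $Uf(t)=\int K_\phi(t,s)f(s)\,d\mu(s)$ is a positive operator, $U1=1$, and
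$$\spr(U)\le\frac{\pi^2}2\bigl(1-\wh\phi(1)\bigr).$$
\end{lem}

\begin{proof}
Only the last claim needs a proof. If $x\cdot e=\cos\theta$ and $y\cdot e=\cos\theta'$, then $|\theta-\theta'|\le\arccos(x\cdot y)$, and so $(\theta-\theta')^2\le\frac{\pi^2}2(1-x\cdot y)$. With $\phi_1(t)=(1-t)\phi(t)$, this gives
$$K_\phi(\cos\theta,\cos\theta')(\theta-\theta')^2\le\frac{\pi^2}2K_{\phi_1}(\cos\theta,\cos\theta').$$
It remains to note that $\int K_{\phi_1}(t,s)\,d\mu(s)=\wh{\phi_1}(0)=1-\wh\phi(1)$.
\end{proof}

The first kernel is of Fej\'er--Korovkin type.

\begin{lem}\label{lem:FK}
For $M\ge1$, there is a polynomial $\phi\ge0$ of degree $2M$ whose coefficients $\tau_\ell=\wh\phi(\ell)$ satisfy
$$\tau_0=1,\qquad0\le\tau_\ell\le1,\qquad1-\tau_1\le CM^{-2}.$$
\end{lem}

\begin{proof}
Let $\xi$ be the largest zero of $R_{M+1}$, so that $1-\xi\le CM^{-2}$ by \cite[Theorem 8.1.2]{Sz}. Put $P=\sum_{\ell\le M}h_\ell R_\ell(\xi)R_\ell$. By the interlacing of zeros, $R_\ell(\xi)>0$ for $\ell\le M$, and hence $P\in\Psi_d$. By the Christoffel--Darboux formula, $(t-\xi)P$ is a multiple of $R_{M+1}$, and so $\int(t-\xi)P^2\,d\sigma=0$. We may take $\phi=P^2/\int P^2\,d\sigma$, for which $\tau_1=\xi$.
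\end{proof}

The second kernel is a power of $u$. For $L\ge1$, let
$$b_k=\binom Lku^{L-k}(1-u)^k,\qquad\kappa_L=\int u^L\,d\sigma\asymp L^{-d/2}.$$
The Bernstein--Durrmeyer operator is
$$Df=\sum_{k=0}^L\frac{\int fb_k\,d\sigma}{\int b_k\,d\sigma}\,b_k.$$
Its eigenvalues are well known (see \cite{BX}).

\begin{prop}\label{prop:D}
We have $DR_\ell=\rho_\ell R_\ell$, where
$$\rho_\ell=\rho_\ell^{(L)}=\prod_{j=0}^{\ell-1}\frac{L-j}{L+d+j}\quad(\ell\le L),\qquad\rho_\ell=0\quad(\ell>L).$$
\end{prop}

Evaluating $DR_\ell$ at $t=1$, we see that $\wh{u^L}(\ell)=\kappa_L\rho_\ell$. Thus $D$ is the operator of Lemma \ref{lem:kernel} with $\phi=u^L/\kappa_L$ and $\mu=\sigma$, and $\spr(D)\le C/L$. If $L\ge d$, then $\rho_m\le\exp(-m^2/3L)$, whence
\begin{equation}\label{rho}
1-\rho_m\ge\tfrac14\min(1,m^2/L).
\end{equation}

The next lemma is the source of the extra positivity that we need.

\begin{lem}\label{lem:G}
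For $m\ge1$, the polynomial $G_m=(1-R_m)/(1-u)$ belongs to $\Psi_d$, and $0\le G_m\le\|G_m\|_A\le2m^2$. Moreover,
$$\wh{G_m}(\ell)=\sum_{\ell\le i<m}\gamma_i,\qquad\text{where }\gamma_i\asymp(1+i)^{1-d}.$$
\end{lem}

\begin{proof}
By the Christoffel--Darboux formula, there is a number $\gamma_i$ such that
$$\frac{R_i-R_{i+1}}{1-u}=\gamma_i\sum_{\ell\le i}h_\ell R_\ell.$$
Letting $t\to1$ and using $R_i'(1)=i(i+d-1)/d$, we find $\gamma_i=\frac{2(2i+d)}d\bigl(\sum_{\ell\le i}h_\ell\bigr)^{-1}$. Now sum over $i<m$. Finally, $G_m\ge0$ because $R_m\le1$, and $G_m(1)=2R_m'(1)\le2m^2$.
\end{proof}

We close this section with the trapezoidal rule and its error,
$$Q_0(f)=\frac2n\mathop{{\sum}''}_{j=0}^{n}w(t_j)f(t_j),\qquad E(f)=Q_0(f)-\int f\,d\sigma,$$
where the double prime means that the first and last terms are halved. Put $\cF f(s)=\int f(t)e^{ist}\,d\sigma(t)$. For a polynomial $f$, the function $fw$ has bounded variation, and the Poisson summation formula gives
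\begin{equation}\label{poisson}
E(f)=\sum_{r=1}^\infty(-1)^{nr}\bigl[\cF f(\pi nr)+\cF f(-\pi nr)\bigr].
\end{equation}
Gegenbauer's integral \eqref{gegen} and Lemma \ref{lem:bessel} show that, for $|s|\ge1$ and uniformly in $k$,
\begin{align}
|\cF R_k(s)|&\le C|s|^{-\lambda-\frac14}\Bigl(\bigl||s|-k-\lambda\bigr|+|s|^{\frac13}\Bigr)^{-\frac14},\label{F1}\\
|(\cF R_k)'(s)|&\le C|s|^{-\lambda-\frac12}.\label{F2}
\end{align}

\section{Proof of Theorem \ref{thm:main}}

The first two steps of the proof work for every $d\ge2$, and we present them in this generality so that they can be used again in Section 5. The construction depends on two parameters $\beta,\delta\in(0,\frac14]$, which will be chosen in terms of $d$ alone. The constants $c,C$ do not depend on them until they are fixed at the end of Step 2. Put
$$N=\begin{cases}n,&d\ge3,\\n^{5/6}\log n,&d=2,\end{cases}\qquad L=\lfloor\delta N\rfloor,\qquad M=\lceil\sqrt L\,\rceil,\qquad\va_m=\min(1,m^2/L).$$
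We may assume that $n$ is large in terms of $d$ and $\delta$. Indeed, for the finitely many remaining $n$ we can take $T_nf=f(1)u+f(-1)(1-u)$, which preserves $\Psi_d$ because $|f(-1)|\le f(1)$ on $\Psi_d$. Taking $\delta$ small, we thus have
$$2M\le\sqrt N,\qquad L\ge\max(d,2M),\qquad L+6M\le n/2.$$
For $0\le\ell\le2M$, define
$$\omega_\ell=(1+\ell)^{2-d}\quad(d\ge3),\qquad\omega_\ell=1+\log\frac{2M+1}{\ell+1}\quad(d=2).$$
The following inequalities are immediate:
\begin{equation}\label{easy}
N^{-d/2}\le C\frac{\omega_\ell}N,\qquad N^{-d/2}\le C\delta\kappa_L,\qquad\sum_{\ell\le2M}h_\ell\omega_\ell\le C\delta N.
\end{equation}
Finally, let
\begin{equation}\label{defH}
\eta=\frac\beta L\sum_{i=0}^{L-1}u^i,\qquad H_m=\eta\,(1-R_m)=\frac\beta L(1-u^L)G_m.
\end{equation}
Then $0\le\eta\le\|\eta\|_A=\beta$ and $\eta\,(1-u)\le\beta/L$. The two expressions for $H_m$, together with Lemma \ref{lem:G}, give
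\begin{equation}\label{HA}
\|H_m\|_A\le4\beta\va_m.
\end{equation}

The proof rests on two lemmas. The first bounds the aliasing error, and the second provides the positive terms which compensate for it. They are proved in Step 3 for $d\ge3$ and in Section 5 for $d=2$.

\begin{lem}\label{lem:alias}
The following estimates hold:
\begin{align}
|E(R_k)|&\le CN^{-d/2},&&0\le k\le n,\label{A1}\\
|E(R_kR_\ell)|&\le C\omega_\ell/N,&&k\ge0,\quad0\le\ell\le2M.\label{A2}
\end{align}
\end{lem}

\begin{lem}\label{lem:slack}
For $0\le\ell\le2M$, the following estimates hold:
\begin{align}
\wh{H_m}(\ell)&\ge-C\beta\va_m\kappa_L,&&m\ge1,\label{S1}\\
\wh{H_m}(\ell)&\ge c\beta\omega_\ell/L-C\beta\kappa_L,&&m>n/2.\label{S2}
\end{align}
\end{lem}

\subsection{Step 1: Construction and reduction}

We first make the trapezoidal rule exact in low degrees.

\begin{lem}\label{lem:Q}
If $\delta$ is small enough, there is a symmetric quadrature rule $Q$ with nonnegative weights at the nodes $t_j$ which is exact for polynomials of degree at most $4M$. It can be chosen so that, for polynomials $f$,
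\begin{align}
\Bigl|Q(f)-\int f\,d\sigma\Bigr|&\le CN^{-d/2}\|f\|_A,&&\deg f\le n-4M,\label{Q1}\\
\bigl|Q(fR_\ell)-\wh f(\ell)\bigr|&\le C\frac{\omega_\ell}N\|f\|_A,&&0\le\ell\le2M.\label{Q2}
\end{align}
\end{lem}

\begin{proof}
We look for $Q(f)=Q_0((1-q)f)$, where $q$ is a polynomial of degree at most $4M$. Then
\begin{equation}\label{Qerr}
Q(f)-\int f\,d\sigma=E((1-q)f)-\int qf\,d\sigma,
\end{equation}
so exactness means that
$$\wh q(k)+E(qR_k)=E(R_k),\qquad0\le k\le4M.$$
Since $8M\le n$, \eqref{A1} gives
$$|E(qR_k)|\le CN^{-d/2}\|q\|_A\le CN^{-d/2}M^d\max_i|\wh q(i)|\le C\delta\max_i|\wh q(i)|.$$
For small $\delta$, the system therefore has a unique solution, and
$$\max_i|\wh q(i)|\le CN^{-d/2},\qquad\|q\|_A\le C\delta\le\tfrac12.$$
By uniqueness, $q$ is even. Hence $Q$ is symmetric, and its weights are nonnegative. Finally, $|\int qf\,d\sigma|\le\|f\|_A\max_i|\wh q(i)|$. Thus \eqref{Q1} and \eqref{Q2} follow from \eqref{Qerr}, Lemma \ref{lem:alias} and \eqref{easy}.
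\end{proof}

Let $\phi$ be the polynomial of Lemma \ref{lem:FK}, and define
\begin{align*}
Sf(t)&=\bigl(1-\eta(t)-\eta(-t)\bigr)f(t)+\eta(t)f(1)+\eta(-t)f(-1),\\
Vf(t)&=Q\bigl(K_\phi(t,\cdot)f\bigr).
\end{align*}
Both operators are positive, fix the constants, and commute with the reflection $t\mapsto-t$. With $g=VSf$, our operator is
\begin{equation}\label{defT}
T_nf=f(1)\,b_0+\sum_{k=1}^{L-1}\frac{\int gb_k\,d\sigma}{\int b_k\,d\sigma}\,b_k+f(-1)\,b_L.
\end{equation}
Since $g$ depends only on the values $f(t_j)$ and $L\le n$, this operator is of Bernstein type of order $n$. It can also be written as
\begin{equation}\label{defT2}
T_nf=Dg+\bigl(f(1)-Dg(1)\bigr)u^L+\bigl(f(-1)-Dg(-1)\bigr)(1-u)^L.
\end{equation}

Let us estimate the spread. For $t=\cos\theta$, we have $\theta^2\le\pi^2(1-u)$. Therefore $\theta^2\eta(t)\le C/L$ and $\theta^2u^L\le C/L$. In particular, $\spr(S)\le C/L$. By Lemmas \ref{lem:kernel} and \ref{lem:FK}, $\spr(V)\le C/L$, and then $\spr(DVS)\le C/L$ by \eqref{mink}. For $f\ge0$, \eqref{defT2} gives
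$$T_nf\le DVSf+f(1)u^L+f(-1)(1-u)^L.$$
Applying this to $f=(\arccos(\cdot)-\theta)^2$, we conclude that
\begin{equation}\label{spT}
\spr(T_n)\le C/L.
\end{equation}

It remains to prove that $T_n\Psi_d\subset\Psi_d$. By Schoenberg's theorem, and since $T_n1=1$, it suffices to show that $T_nR_m$ has nonnegative Gegenbauer coefficients for each $m\ge1$. Fix $m$ and put
$$F=SR_m=R_m(t)+H_m(t)+(-1)^mH_m(-t),\qquad g=VF,\qquad E_\ell=Q(FR_\ell)-\wh F(\ell).$$
The functions $F$, $g$ and $T_nR_m$ have the parity of $m$, so only the indices $\ell\equiv m\pmod2$ matter. For these,
\begin{equation}\label{Fhat}
\wh F(\ell)\ge2\wh{H_m}(\ell).
\end{equation}
Also, $\|F-R_m\|_A\le8\beta\va_m$ by \eqref{HA}. Since $\wh g(\ell)=\tau_\ell(\wh F(\ell)+E_\ell)$, formula \eqref{defT2} yields
$$\wh{T_nR_m}(\ell)=\rho_\ell\Bigl[\tau_\ell\bigl(\wh F(\ell)+E_\ell\bigr)+2\kappa_L\bigl(1-Dg(1)\bigr)\Bigr],\qquad\ell\equiv m\pmod 2.$$
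Here $0\le\tau_\ell\le1$, and $\tau_\ell=0$ for $\ell>2M$. Moreover,
$$Dg(1)=\sum_{\ell\le2M}h_\ell\rho_\ell\tau_\ell\bigl(\wh F(\ell)+E_\ell\bigr)\le\rho_m+8\beta\va_m+\sum_{\ell\le2M}h_\ell|E_\ell|.$$
We shall take $\beta\le\frac1{128}$. In view of \eqref{rho}, the theorem is then reduced to the two inequalities
\begin{align}
\sum_{\ell\le2M}h_\ell|E_\ell|&\le\frac{\va_m}{16},\label{goal1}\\
\wh F(\ell)+E_\ell&\ge-\frac{\va_m\kappa_L}4,\qquad\ell\le2M,\quad\ell\equiv m\pmod2.\label{goal2}
\end{align}
Indeed, \eqref{goal1} gives $1-Dg(1)\ge\va_m/8$, and \eqref{goal2} then makes the bracket above nonnegative.

\subsection{Step 2: Positivity of the coefficients}

We prove \eqref{goal1} and \eqref{goal2} in three cases: (i) $m\le2M$; (ii) $2M<m\le n/2$; (iii) $m>n/2$. Throughout, $\ell\le2M$.

\subsubsection{Case (i)}
The rule $Q$ is exact for $R_mR_\ell$. The polynomial $(F-R_m)R_\ell$ has degree at most $m+L+2M\le n-4M$. Hence, by \eqref{Q1},
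\begin{equation}\label{low}
|E_\ell|\le C\va_mN^{-d/2}.
\end{equation}
Using \eqref{Fhat}, \eqref{S1} and \eqref{easy}, we obtain
\begin{equation}\label{low2}
\sum_{\ell\le2M}h_\ell|E_\ell|\le C\delta\va_m,\qquad\wh F(\ell)+E_\ell\ge-C(\beta+\delta)\va_m\kappa_L.
\end{equation}

\subsubsection{Case (ii)}
Now $\va_m=1$ and $\|F\|_A\le3$, and $FR_\ell$ still has degree at most $n-4M$. Applying \eqref{Q1} to $FR_\ell$ gives \eqref{low} again, and \eqref{low2} follows as before.

\subsubsection{Case (iii)}
Again $\va_m=1$ and $\|F\|_A\le3$. By \eqref{Q2}, $|E_\ell|\le C\omega_\ell/N$. Therefore $\sum_{\ell\le2M}h_\ell|E_\ell|\le C\delta$ by \eqref{easy}. Since $1/N\le\delta/L$, \eqref{Fhat} and \eqref{S2} give
$$\wh F(\ell)+E_\ell\ge(c\beta-C\delta)\frac{\omega_\ell}L-C\beta\kappa_L.$$

We now fix $\beta$ small in terms of $d$, and then $\delta$ small in terms of $\beta$ and $d$. With this choice, \eqref{goal1} and \eqref{goal2} hold in all three cases. Thus $T_n\Psi_d\subset\Psi_d$, and $\spr(T_n)\le C/N$ by \eqref{spT}.

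\subsection{Step 3: The two lemmas for $d\ge3$}

In this step, $\lambda\ge1$ and $N=n$.

\begin{proof}[Proof of Lemma \ref{lem:alias} for $d\ge3$]
By \eqref{F1},
\begin{equation}\label{F3}
|\cF R_k(s)|\le\begin{cases}C|s|^{-\lambda-\frac13},&|s|\ge1,\\C|s|^{-\lambda-\frac12},&|s|\ge2(k+\lambda).\end{cases}
\end{equation}
If $k\le n$, the second bound applies to every term of \eqref{poisson}. Since $\lambda+\frac12=\frac d2>1$, this proves \eqref{A1}.

For \eqref{A2}, we need the estimate
\begin{equation}\label{L1}
\|\cF R_k\|_{L^1(\mathbb R)}\le C(1+k)^{\frac12-\lambda}.
\end{equation}
The range $|s|\ge\max(1,\frac{k+\lambda}2)$ contributes at most this much by \eqref{F1}. In the remaining range, \eqref{gegen} and the inequality $|J_a(s)|\le(s/2)^a/\Gamma(a+1)$ give $|\cF R_k(s)|\le C(e/4)^k$. This proves \eqref{L1}.

We now separate the equator from the rest of the interval by writing
$$1=\chi(t)+t\psi(t),\qquad\chi(t)=(1-t^2)^{\lambda-\frac12}.$$
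The Taylor coefficients of $\chi$ are absolutely summable and $\|t^j\|_A=1$, so $\|\psi\|_A\le C$. Let $|s|\ge\pi n$ and $\ell\le2M\le\sqrt n$. Expanding $\psi R_kR_\ell$ in the $R_i$ and using $|\cF(tR_i)|=|(\cF R_i)'|$, we get from \eqref{F2} that
$$|\cF(t\psi R_kR_\ell)(s)|\le C|s|^{-\lambda-\frac12}.$$
Since $\chi$ is a multiple of $w$, the other part is a convolution:
$$|\cF(\chi R_kR_\ell)(s)|\le C\int_{\mathbb R}|\cF R_k(s-y)|\,|\cF R_\ell(y)|\,dy.$$
For $|y|\le|s|/2$, we apply the first bound in \eqref{F3} to $\cF R_k$, and \eqref{L1} to $\cF R_\ell$. For $|y|>|s|/2$, we apply the second bound in \eqref{F3} to $\cF R_\ell$, and \eqref{L1} to $\cF R_k$. Altogether,
$$|\cF(R_kR_\ell)(s)|\le C|s|^{-\lambda-\frac13}(1+\ell)^{\frac12-\lambda}+C|s|^{-\lambda-\frac12}.$$
Summing in \eqref{poisson}, we obtain
$$|E(R_kR_\ell)|\le Cn^{-\lambda-\frac13}(1+\ell)^{\frac12-\lambda}+Cn^{-d/2}.$$
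The second term is at most $C\omega_\ell/n$ by \eqref{easy}. The ratio of the first term to $\omega_\ell/n$ is
$$Cn^{\frac23-\lambda}(1+\ell)^{\lambda-\frac12}\le Cn^{\frac5{12}-\frac\lambda2}\le C.$$
This proves \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slack} for $d\ge3$]
Since $G_m\ge0$ and $|R_\ell|\le1$, \eqref{defH} gives
\begin{equation}\label{HG}
\wh{H_m}(\ell)\ge\frac\beta L\Bigl(\wh{G_m}(\ell)-\int u^LG_m\,d\sigma\Bigr).
\end{equation}
We have $G_m\le\min\bigl(2m^2,\frac2{1-u}\bigr)$, and a beta integral shows that
$$\int\frac{u^L}{1-u}\,d\sigma=\frac{L+d-1}{d/2-1}\,\kappa_L.$$
Hence $\int u^LG_m\,d\sigma\le CL\va_m\kappa_L$. As $\wh{G_m}(\ell)\ge0$, this proves \eqref{S1}. If $m>n/2$, then $m\ge2\ell+2$, and by Lemma \ref{lem:G},
$$\wh{G_m}(\ell)\ge\sum_{i=\ell}^{2\ell+1}\gamma_i\ge c(1+\ell)^{2-d}.$$
This proves \eqref{S2}, and completes the proof of Theorem \ref{thm:main}.
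\end{proof}

\section{Proof of Corollary \ref{cor} and Theorem \ref{thm:classical}}

We begin with the corollary. The argument applies to the operator \eqref{defT} for every $d\ge2$.

\begin{proof}[Proof of Corollary \ref{cor}]
For $h>0$, we have $|f(\cos\theta_j)-f(\cos\theta)|\le(1+|\theta_j-\theta|/h)\,\omega(f\circ\cos,h)$. The first estimate follows by taking $h=N^{-1/2}$ and using the Cauchy--Schwarz inequality and \eqref{spT}.

For the second estimate, let $e(t)=t$. Since $\eta(t)(1-t)\le2\beta/L$, we have $\|Se-e\|_\infty\le C/L$. Also, $Ve=\tau_1e$ and $De=\rho_1e$, where $1-\tau_1$ and $1-\rho_1$ are $O(1/L)$. Thus $\|DVSe-e\|_\infty\le C/L$, and $\|T_ne-e\|_\infty\le C/L$ by \eqref{defT2}. As $|t_j-\cos\theta|\le|\theta_j-\theta|$, Taylor's formula gives
$$\|T_nf-f\|_\infty\le\|f'\|_\infty\|T_ne-e\|_\infty+\tfrac12\|f''\|_\infty\spr(T_n),$$
which is the required bound.
\end{proof}

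Suppose now that an operator \eqref{type} preserves $\Psi_d$, and put $\mu_j=\int p_j\,d\sigma$. Then
\begin{equation}\label{pd}
\sum_{j=0}^n\mu_jf(t_j)=\wh{Tf}(0)\ge0,\qquad f\in\Psi_d.
\end{equation}
Inequalities of this kind are the constraints in the linear programming method of Delsarte, Goethals and Seidel \cite{DGS}. The next lemma shows that they force a definite amount of mass onto the end points. For a constant $K\ge1$, let $W=\lceil Kn^{1/3}\rceil$ and
\begin{align*}
\Sigma_1&=\sum_{|t_j|\le1/(2W)}\mu_j,\qquad\Sigma_2=\frac1{W^2}\sum_{0<j<n}\frac{\mu_j}{t_j^2+n^{-2/3}},\\
\Sigma_3&=\sum_{0<j<n}\frac{\mu_j}{\sin^\lambda\theta_j}\Bigl(\frac1{1+W^2\sin^2\theta_j}+\frac Wn\Bigr).
\end{align*}

\begin{lem}\label{lem:test}
Let $d\ge2$, and let $\mu_j\ge0$ satisfy \eqref{pd}. If $K$ is large in terms of $d$, and $n$ is large in terms of $d$ and $K$, then
$$n^\lambda(\mu_0+\mu_n)\ge c\Sigma_1-C\Sigma_2-C\Sigma_3,$$
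where $c$ and $C$ do not depend on $K$.
\end{lem}

\begin{proof}
Choose an even integer $k$ such that $|k-\pi n|\le2$ and $\frac k2+n$ is odd. Put
$$f=\sum_{|i|<W}\frac{W-|i|}{W^2}R_{k+4i}.$$
Then $f\in\Psi_d$ and $f(\pm1)=1$. For $0<j<n$, we have $\sin\theta_j\ge n^{-1/2}$, and \eqref{darboux} gives
\begin{equation}\label{fasym}
f(t_j)=\frac{A_\lambda}{(k\sin\theta_j)^\lambda}\Bigl[\Phi(\theta_j)\cos\varphi_j+O\Bigl(\frac Wn+\frac1{n\sin\theta_j}\Bigr)\Bigr],
\end{equation}
where
$$\Phi(\theta)=\Bigl(\frac{\sin2W\theta}{W\sin2\theta}\Bigr)^2,\qquad\varphi_j=(k+\lambda)\theta_j-\frac{\lambda\pi}2=\frac{k\pi}2-(k+\lambda)\arcsin t_j.$$
Since $\pi nt_j=\pi n-2\pi j$, the choice of $k$ gives
$$\varphi_j\equiv\pi+O\bigl(|t_j|+n|t_j|^3\bigr)\pmod{2\pi}.$$
Hence there is $a=a(d)>0$ such that $\cos\varphi_j\le-\frac12$ whenever $|t_j|\le an^{-1/3}$. We take $K\ge1/a$, and distinguish three ranges.

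If $|t_j|\le an^{-1/3}$, then $\Phi\cos\varphi_j\le0$. For $|t_j|\le1/(2W)$, we have in addition $\Phi\ge4/\pi^2$, and so $\Phi\cos\varphi_j\le-2/\pi^2$. If $an^{-1/3}<|t_j|\le1/\sqrt2$, then $\Phi\le CW^{-2}(t_j^2+n^{-2/3})^{-1}$. If $|t_j|>1/\sqrt2$, then $\Phi\le C(1+W^2\sin^2\theta_j)^{-1}$.

In all ranges, the error term is controlled by
$$\frac1{n\sin\theta_j}\le\frac Wn+\frac2{1+W^2\sin^2\theta_j}.$$
Inserting these bounds into \eqref{fasym}, we obtain
$$n^\lambda\sum_{0<j<n}\mu_jf(t_j)\le-c\Sigma_1+C\Sigma_2+C\Sigma_3.$$
The lemma now follows from \eqref{pd}.
\end{proof}

In both of our applications, we shall check that
\begin{equation}\label{three}
\Sigma_1\ge\frac cW,\qquad\Sigma_2\le\frac{C}{KW},\qquad\Sigma_3\le Cn^{1/4}\Bigl(\frac{\log n}{W^2}+\frac Wn\Bigr),
\end{equation}
with $c,C$ independent of $K$. For fixed $K$, the last bound is $O(n^{-5/12}\log n)=o(1/W)$. Thus, fixing a sufficiently large $K$, we get for large $n$
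\begin{equation}\label{mass}
\mu_0+\mu_n\ge cn^{-\lambda-\frac13}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
For $T=B_n$, the $\mu_j$ are beta integrals, and
$$\mu_0=\mu_n\asymp n^{-\lambda-\frac12},\qquad\mu_j\asymp\frac{\sin^{2\lambda-1}\theta_j}n\quad(0<j<n).$$
The first two bounds in \eqref{three} follow at once. For the third, we use $\sin^{\lambda-1}\theta_j\le n^{1/4}$ and $\sin^2\theta_j=4j(n-j)/n^2$. If $B_n$ preserved $\Psi_d$ for some large $n$, then \eqref{mass} would hold. This contradicts the size of $\mu_0$ and $\mu_n$.
\end{proof}

\section{The case of dimension $d=2$}

In this section, we prove Theorem \ref{thm:two}. Now $\lambda=\frac12$, the $R_k$ are the Legendre polynomials $P_k$, $d\sigma=du$, and $\kappa_L=1/(L+1)$. By Steps 1 and 2 of Section 3 and the proof of Corollary \ref{cor}, part (i) follows once Lemmas \ref{lem:alias} and \ref{lem:slack} are established with $N=n^{5/6}\log n$. We do this first, and then prove the lower bound.

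\subsection{The aliasing error}

Let $\Delta_k$ be the distance from $k+\frac12$ to the set $\{\pi nr:r=1,2,\dots\}$.

\begin{lem}\label{lem:single}
For every $k\ge0$,
$$|E(P_k)|\le\frac{C\log n}n+Cn^{-\frac34}\bigl(\Delta_k+n^{\frac13}\bigr)^{-\frac14}.$$
\end{lem}

\begin{proof}
If $k>n^2$, then \eqref{legendre} gives directly
$$|E(P_k)|=|Q_0(P_k)|\le\frac1n+\frac1n\sum_{0<j<n}(k\sin\theta_j)^{-1/2}\le\frac Cn.$$

Let $k\le n^2$, and use \eqref{poisson}. With $s=\pi nr$, the bracket there equals $\int_{-1}^1P_k(t)\cos st\,dt$. Since $\sin s=0$, two integrations by parts and Markov's inequality bound it by $Ck^4/s^2$. Hence the terms with $r>n^8$ contribute $O(n^{-2})$.

For $r\le n^8$, we use \eqref{F1}. Let $r_0\ge1$ be such that $|\pi nr_0-k-\frac12|=\Delta_k$. The term $r=r_0$ is at most $Cn^{-3/4}(\Delta_k+n^{1/3})^{-1/4}$. For $r\ne r_0$, we have $|\pi nr-k-\frac12|\ge\frac{\pi n}2|r-r_0|$. These terms therefore contribute at most
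$$\frac Cn\sum_{r\le n^8,\ r\ne r_0}r^{-\frac34}|r-r_0|^{-\frac14}\le\frac Cn\sum_{r\le n^8,\ r\ne r_0}\Bigl(\frac1r+\frac1{|r-r_0|}\Bigr)\le\frac{C\log n}n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alias} for $d=2$]
If $k\le n$, then $\Delta_k\ge n$, and Lemma \ref{lem:single} gives $|E(P_k)|\le Cn^{-1}\log n\le C/N$. This is \eqref{A1}.

For \eqref{A2}, recall that $P_kP_\ell$ is a convex combination of the $P_i$ with $i\le k+\ell$. By Lemma \ref{lem:single}, $|E(P_i)|\le Cn^{-5/6}$ for all $i$. Suppose first that $\ell\le n^{3/8}$. Since $M\ge n^{5/12}$ for large $n$, we have $\omega_\ell\ge c\log n$, and so
$$|E(P_kP_\ell)|\le Cn^{-5/6}=\frac{C\log n}N\le\frac{C\omega_\ell}N.$$

Now let $n^{3/8}<\ell\le2M$. If $k+\ell\le n$, then \eqref{A2} follows from \eqref{A1}. Otherwise $k\ge2\ell$, and by \eqref{adams} the coefficient of $P_{k+\ell-2j}$ in $P_kP_\ell$ is at most
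$$C(1+j)^{-1/2}(1+\ell-j)^{-1/2},\qquad0\le j\le\ell.$$
Thus any $p$ of these coefficients have sum at most $C\sqrt{p/\ell}$. Among the indices $i\in[k-\ell,k+\ell]$, at most $Cn^{17/48}$ satisfy $\Delta_i\le n^{17/48}$. Their total weight is at most $Cn^{-1/96}$. For every other index, Lemma \ref{lem:single} gives $|E(P_i)|\le Cn^{-5/6-1/192}$. Consequently,
$$|E(P_kP_\ell)|\le Cn^{-\frac56-\frac1{192}}\le\frac CN\le\frac{C\omega_\ell}N.\qedhere$$
\end{proof}

\subsection{The compensating terms}

\begin{proof}[Proof of Lemma \ref{lem:slack} for $d=2$]
If $m^2\le L$, then \eqref{S1} follows from \eqref{HG}, which holds in every dimension, and the bound $G_m\le2m^2$. Let $m^2>L$, which includes all $m>n/2$. In the variable $v=1-u$, we have $\eta\le\beta\min(1,\frac1{Lv})$. By \eqref{legendre},
$$\int\eta\,|P_m|\,d\sigma\le\frac{C\beta}{\sqrt m}\int_0^1\min\Bigl(1,\frac1{Lv}\Bigr)\frac{dv}{(v(1-v))^{1/4}}\le\frac{C\beta}{m^{1/2}L^{3/4}}\le\frac{C\beta}L.$$
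Therefore
$$\wh{H_m}(\ell)\ge\wh\eta(\ell)-C\beta\kappa_L,\qquad\wh\eta(\ell)=\frac\beta L\sum_{i=0}^{L-1}\frac{\rho_\ell^{(i)}}{i+1}\ge0.$$
This proves \eqref{S1}. By Proposition \ref{prop:D}, $\rho_\ell^{(i)}\ge1-\ell(\ell+1)/i\ge\frac12$ for $i\ge2(\ell+1)^2$. Hence
$$\wh\eta(\ell)\ge\frac\beta{2L}\log\frac{L+1}{3(\ell+1)^2}\ge\frac\beta L(\omega_\ell-C),$$
and \eqref{S2} follows.
\end{proof}

\subsection{The lower bound}

Let $T$ be as in part (ii) of Theorem \ref{thm:two}, and put $s=\spr(T)$. By Lemma \ref{lem:spread}, $s\ge1/n$, so we may assume that $n$ is large. We may also assume that $s\le n^{-5/6}$, as otherwise there is nothing to prove. Then $W^2s=o(1)$ for fixed $K$. We verify the three bounds in \eqref{three}.

If $|t|\le1/(4W)$, Chebyshev's inequality gives
$$\sum_{|t_j|\le1/(2W)}p_j(t)\ge1-16W^2s\ge\tfrac12.$$
Integrating over these $t$, we get $\Sigma_1\ge1/(8W)$.

For the other two bounds, we use the elementary inequality
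$$\frac1{1+y^2}\le\frac{2\bigl(1+(x-y)^2\bigr)}{1+x^2},\qquad x,y\in\mathbb R.$$
Let $t=\cos\theta$. Taking first $(x,y)=n^{1/3}(t,t_j)$ and then $(x,y)=W(\sin\theta,\sin\theta_j)$, we obtain
$$\sum_j\frac{p_j(t)}{t_j^2+n^{-2/3}}\le\frac4{t^2+n^{-2/3}},\qquad\sum_j\frac{p_j(t)}{1+W^2\sin^2\theta_j}\le\frac4{1+W^2(1-t^2)}.$$
The integrals of the right sides with respect to $\sigma$ are at most $Cn^{1/3}$ and $CW^{-2}\log n$, respectively. Since $\sin^{-1/2}\theta_j\le n^{1/4}$ for $0<j<n$, and $\sum_j\mu_j=1$, the bounds for $\Sigma_2$ and $\Sigma_3$ follow. Thus \eqref{mass} gives
$$\mu_0+\mu_n\ge cn^{-5/6}.$$

On the other hand, the definition of the spread shows that $p_0(\cos\theta)\le\min(1,s/\theta^2)$. Hence
$$\mu_0\le\frac12\int_0^\pi\min\Bigl(1,\frac s{\theta^2}\Bigr)\theta\,d\theta\le Cs\log n,$$
and the same bound holds for $\mu_n$. It follows that $s\ge cn^{-5/6}/\log n$. The proof of Theorem \ref{thm:two} is complete.

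\appendix

\section{Some formulas for Gegenbauer polynomials}

The following classical results are used above.

\begin{enumerate}[\rm (i)]
\item \cite[\S3.32]{Wa} For $s>0$,
\begin{equation}\label{gegen}
\int_{-1}^1R_k(t)e^{ist}\,d\sigma(t)=i^k\,\Gamma(\lambda+1)\Bigl(\frac2s\Bigr)^\lambda J_{k+\lambda}(s).
\end{equation}

\item \cite[Theorem 8.21.13]{Sz} There is a constant $A_\lambda>0$ such that, uniformly for $k\sin\theta\ge1$,
\begin{equation}\label{darboux}
R_k(\cos\theta)=\frac{A_\lambda}{(k\sin\theta)^\lambda}\Bigl[\cos\Bigl((k+\lambda)\theta-\frac{\lambda\pi}2\Bigr)+O\Bigl(\frac1{k\sin\theta}\Bigr)\Bigr].
\end{equation}

\item \cite[Theorem 7.3.3]{Sz} For $k\ge1$ and $0<\theta<\pi$,
\begin{equation}\label{legendre}
|P_k(\cos\theta)|\le(k\sin\theta)^{-1/2}.
\end{equation}

\item \cite{Ad} Let $\alpha_j=4^{-j}\binom{2j}j\asymp(1+j)^{-1/2}$. For $k\ge\ell$,
\begin{equation}\label{adams}
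P_kP_\ell=\sum_{j=0}^\ell\frac{\alpha_j\alpha_{k-j}\alpha_{\ell-j}}{\alpha_{k+\ell-j}}\cdot\frac{2k+2\ell-4j+1}{2k+2\ell-2j+1}\,P_{k+\ell-2j}.
\end{equation}
\end{enumerate}

\section{A uniform estimate for Bessel functions}

The bounds below are standard. We include the short proof because uniformity in the order is essential.

\begin{lem}\label{lem:bessel}
There is an absolute constant $C$ such that, for $a\ge\frac12$ and $s\ge1$,
$$|J_a(s)|\le Cs^{-\frac14}\bigl(|s-a|+s^{\frac13}\bigr)^{-\frac14},\qquad|J_a'(s)|\le Cs^{-\frac12}.$$
\end{lem}

\begin{proof}
By Schl\"afli's formula \cite[\S6.2]{Wa},
$$J_a(s)=\frac1\pi\int_0^\pi\cos\Theta(x)\,dx-\frac{\sin a\pi}\pi\int_0^\infty e^{-ax-s\sinh x}\,dx,\qquad\Theta(x)=ax-s\sin x.$$
The second term is $O(1/(a+s))$, and its derivative in $s$ is $O(s^{-2})$. For the first term, we use van der Corput's lemmas \cite[Chapter VIII, \S1]{St}. Note that $\Theta'=a-s\cos x$ is increasing and $\Theta''=s\sin x$.

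If $a\ge2s$, then $\Theta'\ge a/2$, and the integral is $O(1/a)$. Let $a<2s$, and put $\Delta=\max(|s-a|,s^{1/3})$ and $x_0=\sqrt{\Delta/s}\le1$. If $\Delta=s^{1/3}$, the interval $[0,x_0]$ has length $(s\Delta)^{-1/4}$. Otherwise $|\Theta'|\ge\Delta/2$ on this interval, and it contributes $O(1/\Delta)=O((s\Delta)^{-1/4})$. On $[x_0,\frac{3\pi}4]$, we have $\Theta''\ge csx_0$, which gives $O((s\Delta)^{-1/4})$. On $[\frac{3\pi}4,\pi]$, we have $\Theta'\ge s/\sqrt2$, which gives $O(1/s)$. This proves the first bound.

Differentiation in $s$ introduces the factor $\sin x$ into the first integral. The set where $2^{-i-1}\le\sin x\le2^{-i}$ consists of at most two intervals, and it contributes $O\bigl(2^{-i}(2^{-i}s)^{-1/2}\bigr)$. Summing over $i\ge0$ proves the second bound.
\end{proof}

\end{document}
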